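# An upper bound on Hg contact interactions for arbitrary heavy fermions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Heavy coloured fermions generate a CP even and a CP odd Higgs-gluon contact interaction, $O_1$ and $O_2$. We derive a closed-form one-loop bound on both. It holds for any number of new fermions in any representations, with arbitrary flavour structure, phases and mixing with the known quarks. Suppose the lightest new coloured state weighs 1.5 TeV, and no new bosons or Landau poles appear below $10^{16}$ GeV. Then the scales of $O_1$ and $O_2$ exceed about 18 and 14 TeV, or 20 and 16 TeV if the vacuum is stable. The contact terms can then change $\sigma(gg\to H)$ by at most 13%, or 10% with a stable vacuum. Within this class of theories the bound on $O_1$ is stronger than the 2026 CMS limit, and about a hundred times stronger, in the coefficient, than the partial-wave unitarity bound.

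---

The Higgs production rates measured at the LHC agree well with the Standard Model (SM). Gluon fusion starts at one loop and is therefore especially sensitive to heavy coloured particles. Their leading effect is described by

$$L_{eff}=\frac{a_1}{\Lambda_1^2}O_1+\frac{a_2}{\Lambda_2^2}O_2,\qquad O_1=\phi^\dagger\phi\,G^a_{\mu\nu}G^{a\mu\nu},\quad O_2=\phi^\dagger\phi\,G^a_{\mu\nu}\tilde G^{a\mu\nu}.\tag{1}$$

Mahanta [1] estimated $\Lambda_1/\sqrt{|a_1|}\gtrsim2$ TeV from the error on $\alpha_s$, and $\Lambda_2/\sqrt{|a_2|}\gtrsim10^5$ TeV from the neutron electric dipole moment (EDM). This left room for cross-sections from 0.03 to about 20 times the SM value. As that work acknowledges, neither estimate is a strict bound, since the effects used can be absorbed into the free parameters $g_s$ and $\theta$.

Today a single-operator fit by CMS [2] gives $-0.0039<a_1/\Lambda_1^2<0.0042$ TeV$^{-2}$ at 95% CL, that is, a scale above 15–16 TeV. The general theoretical limit comes from partial-wave unitarity [3] and reads $s|a_i|/\Lambda_i^2\le\pi$.

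Much stronger theoretical limits are known for particular models with new fermions. There a large contact term needs large Yukawa couplings, which lead to a Landau pole or an unstable vacuum [4–6]. The most general studies, [5] and [6], are numerical. They treat identical copies of a few multiplets, with flavour-diagonal couplings and negligible mixing with the SM quarks. Ref. [6] leaves other coupling patterns to a case-by-case analysis.

Here we remove these restrictions in two steps. First, an exact identity bounds the contact terms by a trace of the Yukawa matrix. Second, we bound that trace using its running. The second step follows the idea of Bagger, Dimopoulos and Massó and related work on sequential families [7]. We extend it to arbitrary representations and to the quartic trace that controls stability. Other inequalities among general Yukawa invariants, at fixed points, appear in [8].

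We consider the SM together with any set of fermions that have gauge-invariant masses, and no new bosons below a scale $\Lambda_U$. Collect all left-handed Weyl fields, old and new, into $\psi_i$, and let $\phi_a$ be the four real components of $\phi$. Then

$$L=-\tfrac12\,\psi^T(M_0+\phi_aY_a)\psi+{\rm h.c.},\tag{2}$$

with complex symmetric matrices $M_0$ and $Y_a$. Let $Y$ be the matrix multiplying the component $v+H$, where $v=246$ GeV. Define

$$Y_2={\rm Tr}\,Y^\dagger Y,\qquad Y_4=2\,{\rm Tr}\,(Y^\dagger Y)^2.$$

In the SM these are $3y_t^2$ and $3y_t^4$. Let $M>m_t$ be the physical mass of the lightest new coloured fermion.

We use one-loop matching at $\mu=M$ and one-loop running above it. Logarithms of ratios of the new masses count as higher-order corrections and are not resummed. Outside differential equations, couplings written without an argument are evaluated at $M$.

**Effects of the heavy masses:** Choose a basis in which $M_0+vY={\rm diag}(m_i)$ with $m_i\ge0$. Call the six known quarks light ($l$) and all other coloured states heavy ($h$). The low-energy theorem [9] gives the heavy-fermion part of the $Hgg$ vertex, up to corrections of order $m_H^2/M^2$:

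$$\frac{a_1v^2}{\Lambda_1^2}=\frac{\alpha_s}{12\pi}{\rm Re}\,\xi,\qquad \frac{|a_2|v^2}{\Lambda_2^2}=\frac{\alpha_s}{8\pi}|{\rm Im}\,\xi|,\qquad \xi=\sum_{i\in h}\frac{C_i}{8}\,\frac{vY_{ii}}{m_i}.\tag{3}$$

Here $C_i$ is the colour Casimir, and the sum runs over Weyl components including colour. In this normalization the SM top loop corresponds to $\xi=+1$.

Let $P$ be $+1$ on fields of integer weak isospin and $-1$ on fields of half-integer isospin. This is the $SU(2)$ transformation that sends $\phi\to-\phi$, so $P^TM_0P=M_0$ and $P^TYP=-Y$. In the mass basis $P$ is no longer diagonal, but it is still Hermitian with $P^2=1$.

Writing $m={\rm diag}(m_i)$, we have $2vY=m-P^TmP$. The matrix $D=2vYP$ therefore satisfies

$$D_{ij}=m_iP_{ij}-m_jP_{ij}^*=-D_{ji},\qquad 2vY_{ii}=\sum_jD_{ij}P^*_{ij},\qquad \sum_{ij}|D_{ij}|^2=4v^2Y_2.\tag{4}$$

All these matrices are block diagonal in colour sectors, where a sector consists of a representation and its conjugate. Work in one coloured sector. For two heavy states the $(i,j)$ and $(j,i)$ terms combine:

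$$\frac{D_{ij}P_{ij}^*}{m_i}+\frac{D_{ji}P_{ji}^*}{m_j}=-\frac{D_{ij}^2}{m_im_j}.$$

This gives the identity

$$2v\sum_{i\in h}\frac{Y_{ii}}{m_i}=-\frac12\sum_{i,j\in h}\frac{D_{ij}^2}{m_im_j}+\sum_{i\in h,\,j\in l}\frac{D_{ij}P^*_{ij}}{m_i}.\tag{5}$$

In the last sum, (4) implies $|P_{ij}|\le|D_{ij}|/(m_i-m_j)$. With $M_*^2=M(M-m_t)$, the modulus of (5) is therefore at most

$$\frac1{2M_*^2}\Big(\sum_{i,j\in h}|D_{ij}|^2+2\sum_{i\in h,\,j\in l}|D_{ij}|^2\Big).$$

Let $4v^2S$ be the bracket summed over all coloured sectors. Let $C$ be the largest colour Casimir among fermions with Yukawa couplings. Then

$$|\xi|\le\frac C8\,\frac{v^2S}{M_*^2}.\tag{6}$$

No expansion in $v/M$ or in mixing angles has been made. If heavy and light states do not mix, $M_*$ can be replaced by $M$.

By (4), $S$ is the coloured part of $Y_2$ minus the contribution of the light-light block of $D$. Neglecting all light masses except $m_t$, that contribution is $6m_t^2/v^2=3y_t^2$. Mixing changes it by a relative amount of order $v^2/M^2$, which we drop from now on. Thus

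$$S\le Y_2-3y_t^2.\tag{7}$$

The constant in (6) cannot be lowered. Take a vector-like quark doublet and up- and down-type singlets, with the Dirac mass matrix

$$\begin{pmatrix}m_0&yv/\sqrt2\\-yv/\sqrt2&m_0\end{pmatrix}\tag{8}$$

for both electric charges. All four quarks have $M^2=m_0^2+y^2v^2/2$. One finds $\xi=2y^2v^2/M^2$ and $S=12y^2$. Since $C=4/3$, the unmixed form of (6) is an equality.

**Effects of running:** Define

$$\tau=\frac{\ln(\mu/M)}{16\pi^2},\qquad L=\ln\frac{\Lambda_U}{M},\qquad T=\frac{L}{16\pi^2},\qquad u=1-\frac\tau T.$$

A dot denotes $d/d\tau$. We assume that the gauge and Yukawa couplings stay finite for $\tau<T$. Each $g_k^{-2}$ is linear in $\tau$ and non-negative at $T$, so $g_k^2(\tau)\le g_k^2/u$.

Introduce the Hermitian matrices $\Gamma_a=\begin{pmatrix}0&Y_a^\dagger\\Y_a&0\end{pmatrix}$. Let $c=\sum_kg_k^2C^{(k)}$ be the weighted sum of the three gauge Casimirs. The general one-loop equation [10] is

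$$\dot\Gamma_a=\tfrac12\{\Gamma_b\Gamma_b,\Gamma_a\}+2\Gamma_b\Gamma_a\Gamma_b+Y_2\Gamma_a-3\{c,\Gamma_a\}.\tag{9}$$

Let $\Gamma$ be the component along $H$, and put $t_N={\rm Tr}\,\Gamma^N$, so that $t_2=2Y_2$ and $t_4=Y_4$. Then

$$\dot t_N=N\big(K_N+Y_2t_N-6\,{\rm Tr}\,c\,\Gamma^N\big),\qquad K_N=\sum_b{\rm Tr}\big(\Gamma^N\Gamma_b^2+2\Gamma^{N-1}\Gamma_b\Gamma\Gamma_b\big).\tag{10}$$

The vertex term in $K_N$ can be negative. We now show that $K_2$ and $K_4$ are nevertheless non-negative for every fermion content.

Diagonalize $\Gamma$, with eigenvalues $x_i$. Let $W_{ij}=\sum_b|(\Gamma_b)_{ij}|^2$, summed over the three Goldstone directions. Separating the $H$ direction from these three gives

$$K_N=3t_{N+2}+\sum_{ij}W_{ij}\Big[\tfrac12(x_i^N+x_j^N)+x_ix_j(x_i^{N-2}+x_j^{N-2})\Big].$$

Since $SU(2)$ acts transitively on the unit sphere of the $\phi_a$, for even $N$ we have

$${\rm Tr}(\phi_a\Gamma_a)^{N+2}=t_{N+2}\,(\phi_a\phi_a)^{N/2+1}.$$

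Differentiate this twice along each Goldstone direction, at the unit vector along $H$, and add the three results:

$$3t_{N+2}=\sum_{ij}W_{ij}\sum_{r=0}^Nx_i^rx_j^{N-r}.$$

Substituting into $K_N$, we find

$$K_2=\tfrac32\sum_{ij}W_{ij}(x_i+x_j)^2\ge0,\qquad K_4=\tfrac12\sum_{ij}W_{ij}(x_i+x_j)^2(3x_i^2-2x_ix_j+3x_j^2)\ge0.\tag{11}$$

For the gauge term, consider the multiplets that have Yukawa couplings in one colour sector, the colourless sector included. Let $\gamma^\pm$ be the largest value of $c$ at $\mu=M$ among those with $P=\pm1$. Let $\gamma$ be the maximum of $\gamma^++\gamma^-$ over sectors.

Because $P$ anticommutes with $\Gamma$, the two eigenspaces of $P$ contribute equally to $t_N$ in each sector. Hence ${\rm Tr}\,c\,\Gamma^N\le\gamma t_N/(2u)$, and

$$\dot Y_2\ge\Big(2Y_2-\frac{6\gamma}u\Big)Y_2,\qquad \dot Y_4\ge\Big(4Y_2-\frac{12\gamma}u\Big)Y_4.\tag{12}$$

The function $f=u^{6\gamma T}/Y_2(\tau)$ is positive for $\tau<T$ and obeys $\dot f\le-2u^{6\gamma T}$. Integrating from $\tau$ to $T$ gives $f\ge2Tu^{6\gamma T+1}/(6\gamma T+1)$, or

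$$Y_2(\tau)\le\frac1u\Big(\frac{8\pi^2}L+3\gamma\Big).\tag{13}$$

The model (8) saturates (13) as well, if the top Yukawa and electroweak couplings are switched off and the poles of $\alpha_s$ and $y$ both lie at $\Lambda_U$.

Combining (3), (6), (7) and (13) gives our main result:

$$\boxed{\ \left[\Big(\frac{12\pi a_1}{\alpha_s\Lambda_1^2}\Big)^2+\Big(\frac{8\pi a_2}{\alpha_s\Lambda_2^2}\Big)^2\right]^{1/2}\le\frac{C}{8M(M-m_t)}\left(\frac{8\pi^2}{\ln(\Lambda_U/M)}+3\gamma-3y_t^2\right).\ }\tag{14}$$

The number of new fermions does not appear. For colour triplets $3\gamma$ is $32\pi\alpha_s$ plus electroweak terms. The measured value of $\alpha_s$ therefore does limit the contact interactions, because it limits the Yukawa couplings that can survive up to $\Lambda_U$.

**Effects of vacuum stability:** Suppose in addition that the coefficient $\lambda$ of $(\phi^\dagger\phi)^2$ in the potential stays non-negative up to $\Lambda_U$. It obeys [10]

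$$\dot\lambda=24\lambda^2+(4Y_2-9g^2-3g'^2)\lambda-2Y_4+k,\qquad k=\tfrac98g^4+\tfrac34g^2g'^2+\tfrac38g'^4.$$

Choose any $0<w<1$, and define from the couplings at $M$

$$p=1+12\gamma T,\qquad \bar\lambda=\frac{\lambda+kT(1-w)/w}{1-w^p}.$$

We claim that

$$Y_4\le\bar Y_4\equiv\bar\lambda\Big(\frac{8\pi^2}L+6\gamma+12\bar\lambda\Big).\tag{15}$$

To prove this, set $q=p+24\bar\lambda T$ and

$$z(\tau)=\exp\Big[-\int_0^\tau\big(4Y_2(\tau')+24\bar\lambda/u(\tau')\big)d\tau'\Big].$$

Eq. (12) gives $zY_4(\tau)\ge Y_4u^{q-1}$, and (13) gives $u^{q+1}\le z\le1$. Initially $\lambda<\bar\lambda$. As long as $0\le\lambda(\tau)\le\bar\lambda/u$, we have

$$\frac{d}{d\tau}\big[z\lambda(\tau)\big]\le\frac{k(0)}{u^2}-2Y_4(0)\,u^{q-1}.$$

If (15) fails, then $2TY_4/q>\bar\lambda$. Integrating and using $w^q\le w^p$, we obtain for $w\le u<1$

$$z\lambda(\tau)<\lambda+kT\,\frac{1-u}u-\bar\lambda(1-u^q)\le\bar\lambda(u^q-w^q).$$

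Since $z\ge u^{q+1}$, this keeps $\lambda(\tau)$ strictly below $\bar\lambda/u$. The estimate therefore continues to $u=w$, where it gives $\lambda(\tau)<0$. This contradiction proves (15).

Now suppose the coloured fermions with Yukawa couplings are $n$ triplet flavours, including the six known ones. Write the singular values of their $n\times n$ Yukawa matrix as $\sigma_i/\sqrt2$. The largest satisfies $\sigma_1\ge y_t$, and $3\sum\sigma_i^4\le\bar Y_4$. By the Cauchy–Schwarz inequality,

$$\sum_i\sigma_i^2\le\sigma_1^2+\sqrt{(n-1)(\bar Y_4/3-\sigma_1^4)}.$$

The right side decreases with $\sigma_1$ when $3n\sigma_1^4\ge\bar Y_4$. So if $3ny_t^4\ge\bar Y_4$, which holds in every case below, we may set $\sigma_1=y_t$ and obtain

$$S\le\sqrt{3(n-1)(\bar Y_4-3y_t^4)}.\tag{16}$$

**Effects of $O_1$:** Pair-production limits on vector-like quarks decaying to the third generation lie at about 1.2–1.55 TeV [11]. We take $M=1.5$ TeV, so $M_*=1.41$ TeV, with the approximate SM couplings

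$$g_s^2=1.07,\quad g^2=0.405,\quad g'^2=0.132,\quad y_t=0.83,\quad\lambda=0.09.$$

For any number of vector-like copies of SM multiplets, $\gamma=\frac83g_s^2+\frac34g^2+\frac{17}{36}g'^2=3.22$.

For $\Lambda_U=10^{16}$ GeV no assumption about representations is needed. With $\dot g_k=b_kg_k^3$, the absence of gauge poles requires $b_k\le8\pi^2/(g_k^2L)$. The new fermions must then satisfy $\Delta b_3\le9.5$, $\Delta b_2\le9.8$ and $\Delta b_Y\le13.5$. This has three consequences.

1. A Yukawa coupling of sextets needs at least a Dirac doublet and a Dirac singlet. One of octets needs at least a Dirac doublet and a Majorana singlet. Both give $\Delta b_3=10$, and larger representations give more. Hence $C=4/3$.

2. Dirac colour triplets of isospin $\frac12$, $1$ and $\frac32$ give $\Delta b_2=2$, $8$ and $20$. An isotriplet therefore excludes new coloured doublets and can couple only to the SM quark doublets. In that case $\gamma^++\gamma^-\le\frac83g_s^2+\frac{11}4g^2+\frac{17}{36}g'^2=4.03$. Otherwise only singlets and doublets occur. Their two squared hypercharges sum to at most 3.41, so $\gamma^++\gamma^-\le3.61$.

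3. In the colourless sector, a coupled pair of isospins $(2,\frac32)$ or higher gives $\Delta b_2\ge40/3$. The two isospin Casimirs thus sum to at most $23/4$. The squared hypercharges sum to at most 10.4, so $\gamma^++\gamma^-\le3.71$.

Thus $\gamma\le4.03$ for every allowed spectrum. The number of flavours is limited by $b_3\ge-11+2n/3$. The formulae above then give the following upper limits, where the last two columns also assume stability.

| New multiplets | $\Lambda_U$ (GeV) | $n$ | $w$ | $\bar Y_4$ | $S$ from (7), (13) | $\lvert\xi\rvert$ | $S$ from (16) | $\lvert\xi\rvert$, stable |
|---|---|---|---|---|---|---|---|---|
| SM-like | $10^6$ | 33 | 0.4 | 3.78 | 19.7 | 0.100 | 15.0 | 0.076 |
| SM-like | $10^{10}$ | 23 | 0.6 | 2.96 | 12.6 | 0.064 | 10.1 | 0.051 |
| SM-like | $10^{16}$ | 20 | 0.7 | 2.68 | 10.3 | 0.052 | 8.5 | 0.043 |
| arbitrary | $10^{16}$ | 20 | 0.7 | 3.15 | 12.7 | 0.064 | 9.9 | 0.050 |

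Since $\alpha_sG^2$ is scale independent at leading order in QCD, we use $\alpha_s(m_H)=0.113$ in (3) and neglect other running below $M$. This gives $\Lambda_1/\sqrt{|a_1|}\ge4.49\ {\rm TeV}/\sqrt{|\xi|}$. For arbitrary fermion content,

$$\frac{\Lambda_1}{\sqrt{|a_1|}}\ge17.7\ {\rm TeV},\qquad\text{or }20.0\ {\rm TeV}\text{ with a stable vacuum}.\tag{17}$$

For SM-like multiplets the limits are 19.7 and 21.7 TeV.

Near the benchmark these limits scale as $M_*$. Eq. (17) passes the CMS limit for $M\gtrsim1.4$ TeV, or $M\gtrsim1.25$ TeV with stability. Unlike a single-operator fit, it does not assume that other operators vanish. It also gives $|a_1|M^2/\Lambda_1^2\le0.0072$, whereas unitarity imposed up to the pair threshold $s=4M^2$ allows $\pi/4$.

In the heavy-top limit, the contact terms multiply the lowest-order cross-section by

$$\frac{\sigma}{\sigma_{sm}}=(1+{\rm Re}\,\xi)^2+\tfrac94({\rm Im}\,\xi)^2.$$

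This ratio lies between about 0.87 and 1.13, or between 0.90 and 1.10 with stability. A shift of the top Yukawa coupling through mixing belongs to a different operator and must be added separately.

**Effects of $O_2$:** The same limits on $|\xi|$ give

$$\frac{\Lambda_2}{\sqrt{|a_2|}}\ge14.4\ {\rm TeV},\qquad\text{or }16.3\ {\rm TeV}\text{ with a stable vacuum}.\tag{18}$$

Hence $O_2$ adds less than 1% to the cross-section. Eq. (18) is far below the estimate of [1], but that estimate does not apply if an axion relaxes $\bar\theta$. The EDM limits that remain in the presence of an axion [12] can also be stronger than (18) when $O_2$ is the only source of CP violation. Eq. (18) holds regardless of $\bar\theta$, hadronic matrix elements and cancellations among EDM contributions.

In conclusion, Eq. (14) bounds both Hg contact interactions in every extension of the SM by heavy fermions, and Eqs. (15) and (16) sharpen it when the vacuum is stable. No choice of multiplicities, flavour textures, phases or mixing evades these inequalities. They are leading-order results, and for the particular models of [5,6] the dedicated two-loop studies remain more precise. They do not cover new bosons or strong dynamics below $\Lambda_U$, so they do not replace the model-independent LHC fits. A contact contribution above roughly 13% in $\sigma(gg\to H)$ would require a coloured fermion lighter than 1.5 TeV, or new bosons or strong coupling below $10^{16}$ GeV.

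**References**

1. U. Mahanta, "Probing Hg contact interactions by $gg\to H$ at a high energy hadron collider", MRI-PHY-971217 (1997).
2. CMS Collaboration, arXiv:2602.18611. The CMS interval is taken as quoted by N. Breugelmans et al., arXiv:2604.09225. See also ATLAS Collaboration, arXiv:2604.21670.
3. L. C. Bresciani, P. Paradisi and A. Sainaghi, arXiv:2603.03423 (Table I) and arXiv:2611.17406; F. Abu-Ajamieh, arXiv:2203.07410.
4. N. Arkani-Hamed, K. Blum, R. T. D'Agnolo and J. Fan, arXiv:1207.4482; M. Reece, arXiv:1208.1765; K. Blum, R. T. D'Agnolo and J. Fan, arXiv:1502.01045.
5. F. Nortier, G. Rigo and P. Sesma, arXiv:2412.14237; R. T. D'Agnolo, F. Nortier, G. Rigo and P. Sesma, arXiv:2305.19325.
6. A. Adhikary, M. Olechowski, J. Rosiek and M. Ryczkowski, arXiv:2406.16050.
7. J. Bagger, S. Dimopoulos and E. Massó, Nucl. Phys. B 253, 397 (1985) and Phys. Rev. Lett. 55, 1450 (1985); S. Dimopoulos and S. Theodorakis, Phys. Lett. B 154, 153 (1985); N. Cabibbo, L. Maiani, G. Parisi and R. Petronzio, Nucl. Phys. B 158, 295 (1979).
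8. W. H. Pannell and A. Stergiou, arXiv:2305.14417.
9. M. A. Shifman, A. I. Vainshtein, M. B. Voloshin and V. I. Zakharov, Sov. J. Nucl. Phys. 30, 711 (1979); B. A. Kniehl and M. Spira, Z. Phys. C 69, 77 (1995). For general mass matrices see I. Low, R. Rattazzi and A. Vichi, arXiv:0907.5413; A. Azatov and J. Galloway, arXiv:1110.5646; N. Bizot and M. Frigerio, arXiv:1508.01645.
10. M. E. Machacek and M. T. Vaughn, Nucl. Phys. B 236, 221 (1984) and B 249, 70 (1985); M. Luo, H. Wang and Y. Xiao, Phys. Rev. D 67, 065019 (2003).
11. ATLAS Collaboration, arXiv:1808.02343; CMS Collaboration, arXiv:2209.07327.
12. Y. T. Chien, V. Cirigliano, W. Dekens, J. de Vries and E. Mereghetti, arXiv:1510.00725; V. Cirigliano et al., arXiv:1903.03625.
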